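# Training fully connected sigmoid networks is equivalent to Tarski's exponential function problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the training problem for ordinary sigmoid multilayer perceptrons, in which consecutive layers are fully connected and every weight and bias is trainable. With one hidden layer the problem is $\exists\mathbb R$-complete, hence decidable. With two hidden layers it is Turing equivalent to the first-order theory of the real exponential field, and we identify its polynomial-time degree. Equivalence with that theory was previously known only for specially wired networks with frozen weights and identity neurons. We also prove $\exists\mathbb R_f$-completeness for networks that use a single continuous strictly monotone activation $f$. All results are unconditional.

## 1. Known and new results

Let $\mathbb R_{\exp}=(\mathbb R,+,\times,<,0,1,\exp)$. Tarski's problem, which is open, asks whether $\mathrm{Th}(\mathbb R_{\exp})$ is decidable. Let $\mathrm{ETR}_f$ be the existential theory of the ordered real field expanded by $f$. The class $\exists\mathbb R_f$ consists of the problems that reduce to it by polynomial-time many-one reductions ($\le_p$). Let $\mathrm{ETR}^<_{\exp}$ be the fragment of $\mathrm{ETR}_{\exp}$ built from strict inequalities with $\wedge$ and $\vee$.

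### Previous results

- Abrahamsen, Kleist and Miltzow [2] proved that training specially wired linear networks is $\exists\mathbb R$-complete.
- Bertschinger et al. [5] proved $\exists\mathbb R$-completeness for fully connected ReLU networks with one hidden layer. They state that their method does not apply to the sigmoid, for which they leave even decidability open.
- Hankala, Hannula, Kontinen and Virtema [6] proved that training with activations from $\tau\cup\{\mathrm{id}\}$ is $\exists\mathbb R_\tau$-complete. For the sigmoid this gives $\exists\mathbb R_{\exp}$. Their proof encodes the formula in the wiring, freezes all biases and many weights, and uses identity neurons. They ask whether the result holds for fully connected networks with all parameters trainable, or when all neurons use the same activation.

Sigmoid training is also known to be NP-hard [10], and decidable under Schanuel's conjecture [8, 9]. The different problem of verifying a given sigmoid network is equivalent to Tarski's problem [7]. I know of no later work that answers the questions of [6].

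### New results

Let $\sigma(t)=1/(1+e^{-t})$, applied coordinatewise. A *network with $k$ hidden layers* is a map
$$T_{k+1}\circ\sigma\circ T_k\circ\cdots\circ\sigma\circ T_1,$$
where the $T_i$ are arbitrary real affine maps.

The problem $\mathrm{FIT}_k$ takes the layer widths, in unary, and a list of rational (input, label) pairs. It asks whether some such network maps every input to its label. In $\mathrm{FIT}^\sigma_k$ the output neurons apply $\sigma$ as well.

The *separated exponential problem* $\mathrm{SEP}$ takes existential formulas $\varphi,\psi$ in the language of ordered fields. It asks whether
$$\exists x\in\mathbb R^n:\quad \varphi(x_1,\dots,x_n)\wedge\psi(2^{x_1},\dots,2^{x_n}).$$

**Theorem 1.**

(a) $\mathrm{FIT}_1$ is $\exists\mathbb R$-complete.

(b) $\mathrm{ETR}^<_{\exp}\le_p \mathrm{SEP}\equiv_p\mathrm{FIT}_2\le_p\mathrm{FIT}_2^\sigma\le_p\mathrm{ETR}_{\exp}$.

(c) $\mathrm{FIT}_2$ and $\mathrm{FIT}^\sigma_2$ are Turing equivalent to $\mathrm{Th}(\mathbb R_{\exp})$.

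Thus the equivalence with Tarski's problem survives all the restrictions proposed in [6], imposed at once. The lower bounds concern exact fitting, so they hold for every nonnegative loss that vanishes exactly at the label. The upper bounds also hold for deciding whether the total squared error can be at most a given rational.

Our second theorem keeps the model and the conclusion of [6], but removes the identity neurons.

**Theorem 2.** Let $f:\mathbb R\to\mathbb R$ be continuous and strictly monotone. The training problem of [6] remains $\exists\mathbb R_f$-complete when every non-input neuron has activation $f$.

The difficulty in Theorem 1 is that the architecture carries no information, so the data must force all the structure. Section 3 constructs data that force every fitting network to contain an isolated path of neurons. Section 4 shows that one such path can simulate SEP.

## 2. Tools

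We use three published results.

**Fact A** (o-minimality and uniform finiteness [11, 12]). For every family of subsets of $\mathbb R$ definable in $\mathbb R_{\exp}$, there is a constant $K$ such that each member with at least $K$ points contains a nonempty open interval.

**Fact B** (Wilkie [12, Theorem 5.1]). Let $\mathcal E=\mathbb Z[x_1,\dots,x_n,e^{x_1},\dots,e^{x_n}]$. If $p\in\mathcal E$ has a real zero, then there are $F\in\mathcal E^n$ and $\alpha\in\mathbb R^n$ with $p(\alpha)=0$, $F(\alpha)=0$ and $\det DF(\alpha)\ne0$.

**Fact C** (Macintyre and Wilkie [9]; see also [4]). $\mathrm{Th}(\mathbb R_{\exp})$ is axiomatized by a recursive set of sentences together with the true existential sentences.

Fact A is applied to fixed families only, so its constants can be built into the reductions.

We also use a standard normal form. In polynomial time, an existential formula of ordered fields can be rewritten, with extra existential variables, as a conjunction of equations $x=1$, $x+y=z$ and $xy=z$.

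Call a function on an interval $I$ an *$m$-log-sum* if its derivative is a sum of at most $2m$ terms $c/(s-p)$ with real $p\notin I$. The next proof uses the classical device of alternately dividing and differentiating.

**Lemma 3.** Let $A,B$ be $m$-log-sums on $I$, with $B$ nonconstant, and let $c\neq0$. Then $AB=c$ has at most $144m+3$ solutions in $I$.

*Proof.* Put $d=4m$. Write $A'=P_1/Q$ and $B'=P_2/Q$, where $\deg Q\le d$, $\deg P_i<d$, $P_2\ne0$, and $Q$ has no zero in $I$.

If $P_1=0$, then either $A=0$ and there are no solutions, or Rolle's theorem gives at most $d$ solutions.

Otherwise put $\rho=P_1/P_2$. Then $\rho'=W/P_2^2$ with $\deg W<2d$, and
$$\big((AB)'/B'\big)'=(A+\rho B)'=2A'+\rho'B .$$
If $W=0$, delete the fewer than $2d$ zeros of $P_1P_2$. By Rolle's theorem, each remaining interval contains at most two solutions, which gives the bound.

If $W\ne0$, divide by $\rho'$ and differentiate again. This gives the rational function
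$$S=\left(\frac{2P_1P_2^2}{QW}\right)'+B'.$$
It is nonzero, because $B'$ has a nonzero residue and the derivative of a rational function has none. The polynomial $(QW)^2S$ has degree less than $6d$. Delete its zeros and those of $P_2W$, fewer than $9d$ points in all. Each remaining interval contains at most three solutions. The total is at most $9d+3(9d+1)=144m+3$. ∎

## 3. Forcing a path in a fully connected network

A *$k$-chain* is a function $X:\mathbb R\to\mathbb R$ computed by a network with $k$ hidden layers, all widths equal to one, and all weights nonzero. It is bounded and analytic, and $X'$ never vanishes.

A *chain system* has variables $t_1,\dots,t_{n_0}$ and finitely many constraints of two kinds:
$$\sum_i a_it_i=0\quad\text{(input constraints)},\qquad \sum_i a_iX(t_i)=a_0\quad\text{(output constraints)}.$$
The coefficients are integers written in unary. A *solution* consists of a $k$-chain $X$ and reals $t_i$ satisfying the constraints, with $X(0)=1$ and $X(t_1)=3/2$.

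Call a function $Z:\mathbb R\to\mathbb R$ *tame* if $[2/3,3/2]\subseteq Z(\mathbb R)\subseteq(1/2,2)$.

**Proposition 4.** Let $k\in\{1,2\}$. From a chain system one can compute in polynomial time an instance of $\mathrm{FIT}_k$, with polynomially bounded integer data, such that:

1. if the system has a solution with $X$ tame, the data can be fitted;
2. if the data can be fitted, the system has a solution.

### 3.1 Construction

Let $x_1,\dots,x_n\in\mathbb Z^{n_0}$ list the unit vectors $e_1,\dots,e_{n_0}$, followed by the nonzero coefficient vectors of the input constraints. Omit repetitions up to sign.

Let $\mathcal N\subset\mathbb Z^n$ consist of the coefficient vectors of the following equations in $\xi\in\mathbb R^n$:

- $\xi_p=0$, for each input constraint with coefficient vector $\pm x_p$;
- $\sum_{i\ge1} a_i\xi_i-2\big(a_0-\sum_{i\ge1}a_i\big)\xi_1=0$, for each output constraint.

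The system is solvable if and only if there are a $k$-chain $H$ and $t\in\mathbb R^{n_0}$ such that
$$\xi=\big(H(t\cdot x_p)-H(0)\big)_{p\le n}\quad\text{satisfies}\quad \xi\perp\mathcal N,\ \ \xi_1\ne0. \tag{1}$$
In one direction take $H=X-1$. In the other take $X=1+(H-H(0))/(2\xi_1)$ and use that $H$ is injective.

Put
$$M=2n+1,\qquad m=2n+M=2M-1,\qquad N=150m.$$
All hidden layers and the output layer have width $m$. Write labels as $y=(y^1,y^2,y^3)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^M$. For $1\le a\le M$ put
$$f_a=(0,0,e_a),\qquad \pi_a(y)=y^1+a\,y^2+y^3_a\,e_1\in\mathbb R^n .$$
Let $V_a$ consist of the vectors
$$(\nu,0,0)\ \ (\nu\in\mathcal N),\qquad(-ae_p,e_p,0)\ \ (p\le n),\qquad f_b\ \ (b\ne a),\qquad f_a-(e_1,0,0).$$
The linear forms vanishing on $V_a$ make up the space
$$\Lambda_a=\{y\mapsto\xi\cdot\pi_a(y):\ \xi\perp\mathcal N\}.$$
Comparing the coefficients of $y^1$ and $y^2$ gives
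$$\Lambda_a\cap\Lambda_b=\{0\}\qquad(a\ne b).\tag{2}$$

Choose a prime $q\in[2m^3,4m^3]$. Let $\Gamma$ consist of the $q$ vectors $(1,\tau,\dots,\tau^{m-1})$ with $0\le\tau<q$, their entries reduced modulo $q$ into $\{0,\dots,q-1\}$. By the Vandermonde determinant, any $m$ of them are linearly independent modulo $q$, and hence over $\mathbb R$.

There are two kinds of data points.

- **Basic points.** These are $(0,0)$ and $\big(x_p,(Re_p,0,0)\big)$ for $p\le n$.
- **Grids.** For each $a\le M$, $v\in V_a$, $\gamma\in\Gamma$ and $r\in\{0,\dots,N\}$, create $2N+2$ new input coordinates, with unit vectors $\chi_0,\dots,\chi_N,\chi'_0,\dots,\chi'_N$. Add the points
$$\big(\chi_s+\chi'_{s'},\ \ r\gamma+sf_a+s'v\big),\qquad s,s'\in\{0,\dots,N\}.$$

Inputs are padded with zeros, and $R$ is $3M$ times the largest $\ell_1$-norm of a grid label. The size of the instance and all its entries are polynomially bounded.

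### 3.2 A tame solution gives a fit

Let $(X,t)$ be a solution with $X$ tame. Put $H=X-1$ and define $\xi$ by (1). Then $H(0)=0$, $|H|<1$, and $H$ takes every value in $[-1/3,1/3]$.

Call a linear form $\lambda$ on $\mathbb R^m$ *realizable* if some $w$ satisfies $H(w\cdot x)=\lambda(y)/R$ for every data point $(x,y)$. It suffices to find a basis of realizable forms. The network then runs $m$ copies of $H$ in parallel and recovers $y$ by a linear map.

A form $\lambda$ is realizable if:

- (i) its coefficients have absolute value at most $M$;
- (ii) $\lambda(f_a)\lambda(v)=0$ for all $a$ and all $v\in V_a$;
- (iii) some $w_0\in\mathbb R^{n_0}$ satisfies $H(w_0\cdot x_p)=\lambda(e_p,0,0)$ for all $p$.

Indeed, (iii) handles the basic points. On a grid, $|\lambda(y)/R|\le1/3$ by (i), so $H^{-1}(\lambda(y)/R)$ is defined. By (ii) it depends only on $s$ or only on $s'$. The private coordinates of that grid can therefore produce it.

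The following forms satisfy (i)–(iii):

- $\xi\cdot\pi_a(y)$ for each $a$, with $w_0=t$; this form vanishes on $V_a$, which contains every $f_b$ with $b\neq a$;
- $y^2_p$ for each $p$, with $w_0=0$;
- $\sum_pH(w_0\cdot x_p)\,y^1_p$ for each $w_0\in\mathbb R^{n_0}$.

The forms of the last kind span all forms in $y^1$. To see this, suppose $\sum_pc_pH(w_0\cdot x_p)=0$ for all $w_0$. Choose $w$ so that the numbers $|w\cdot x_p|$ are distinct and nonzero. Put $w_0=\tau w$ and expand in $\tau$. Since $H$ is analytic and not a polynomial, $\sum_pc_p(w\cdot x_p)^j=0$ for infinitely many $j$. Considering the dominant term gives $c=0$.

Since $\xi_1\ne0$, the listed forms together span the whole dual space. This proves part 1.

### 3.3 A fit gives a solution

Let $k=2$, and suppose $T_3\sigma T_2\sigma T_1$ fits the data. Put $g=\sigma^{-1}$, so that $g'(u)=1/u+1/(1-u)$.

**Step 1: inverting the last two affine maps.** The labels include $0$ and $\Gamma$, so they affinely span $\mathbb R^m$. Hence $T_3$ is invertible. Write the coordinates of $T_3^{-1}$ as $\ell_j=b_j+\lambda_j$, where $\lambda_1,\dots,\lambda_m$ is a basis of linear forms. The convex open set
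$$\Omega=\{y:0<\ell_j(y)<1\text{ for all }j\}$$
contains all labels. In particular $0<b_j<1$.

The $2m+1$ forms $0$, $\lambda_j/b_j$ and $\lambda_j/(b_j-1)$ are distinct. Any two of them agree on at most $m-1$ elements of $\Gamma$. Since $m(2m+1)(m-1)<q$, we can fix $\gamma\in\Gamma$ at which they all take distinct values.

The functions $r\mapsto g'(\ell_j(r\gamma))$ then have nonempty, pairwise disjoint sets of poles. Consequently,
$$\text{for every }c\ne0,\quad r\mapsto\sum_jc_j\,g'(\ell_j(r\gamma))\ \text{ has fewer than }2m\text{ zeros}.\tag{3}$$

If $T_2$ were singular, some $\sum_jc_j\,g(\ell_j(y))$ with $c\ne0$ would be constant on the labels. By Rolle's theorem, its derivative along $r\gamma$ would have $N$ zeros. This contradicts (3), since every $\lambda_j(\gamma)$ is nonzero.

So $\Phi=T_2^{-1}\circ g\circ T_3^{-1}$ is defined on $\Omega$, and
$$\Phi_i(y)=d_i+\sum_jC_{ij}\,g(\ell_j(y))$$
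with $C$ invertible. Write the coordinates of $T_1$ as $w_i\cdot x+h_i$. Every data point satisfies
$$\Phi_i(y)=\sigma(w_i\cdot x+h_i).\tag{4}$$

**Step 2: the effect of a grid.** We claim that for all $i$, $a$, $v\in V_a$ and $y=r\gamma$ with $r\in\{0,\dots,N\}$,
$$\partial_{f_a}\Phi_i(y)\cdot\partial_v\Phi_i(y)=0.\tag{5}$$
Suppose the first factor is nonzero. Fix $s'\in\{0,\dots,N\}$ and put
$$A(s)=\Phi_i(y+s'v+sf_a),\qquad B(s)=\Phi_i(y+sf_a),\qquad\kappa=e^{w_i\cdot(\chi'_{s'}-\chi'_0)}.$$
By convexity of $\Omega$, both $A$ and $B$ are $m$-log-sums on $[0,N]$, and $B$ is nonconstant. By (4), $A/(1-A)=\kappa B/(1-B)$ at $s=0,\dots,N$. That is,
$$(\kappa-1)AB+A-\kappa B=0\qquad(s=0,\dots,N).\tag{6}$$
At these $N+1>144m+3$ points we therefore have
$$\big((\kappa-1)A-\kappa\big)\big((\kappa-1)B+1\big)=-\kappa .$$
If $\kappa\ne1$, this contradicts Lemma 3. So $\kappa=1$, and $\Phi_i(y+s'v)=\Phi_i(y)$.

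This holds for all $s'=0,\dots,N$. The derivative of $s'\mapsto\Phi_i(y+s'v)$ thus has at least $N$ zeros. It is a rational function whose numerator has degree less than $2m$, so it vanishes identically. This proves (5).

**Step 3: counting neurons.** For any direction $v$,
$$\partial_v\Phi_i(r\gamma)=\sum_jC_{ij}\lambda_j(v)\,g'(\ell_j(r\gamma)).$$
Since $N+1>4m$, statements (3) and (5) imply that, for all $i$, $a$ and $v\in V_a$, one of the two vectors
$$\big(C_{ij}\lambda_j(f_a)\big)_j,\qquad\big(C_{ij}\lambda_j(v)\big)_j$$
is zero.

The $\lambda_j$ form a basis and $C$ has no zero column. So for each $a$ we can choose $i=i(a)$ for which the first vector is nonzero. Put $J_a=\{j:C_{i(a)j}\ne0\}$. Then $\lambda_j\in\Lambda_a$ for every $j\in J_a$.

By (2), the $M$ nonempty sets $J_a\subseteq\{1,\dots,m\}$ are pairwise disjoint. Since $m<2M$, some $J_a$ is a singleton $\{j\}$.

For this $a$ put $i=i(a)$ and write $\lambda_j=\xi\cdot\pi_a$. Then $\xi\perp\mathcal N$ and $\xi_1=\lambda_j(f_a)\ne0$. Define the 2-chain
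$$H(s)=\sigma\!\left(\frac{\sigma(s+h_i)-d_i}{C_{ij}}\right).$$
By (4), $H(w_i\cdot x)=\ell_j(y)$ at every data point. The basic points give $H(w_i\cdot x_p)-H(0)=R\xi_p$. Thus (1) holds, and the system has a solution.

**The case $k=1$.** Now $T_2$ is invertible. The coordinates $\ell_j=b_j+\lambda_j$ of its inverse satisfy $\ell_j(y)=\sigma(w_j\cdot x+h_j)$ on the data. Choose $j$ with $\lambda_j(f_1)\ne0$.

For $v\in V_1$, the affine functions $B(s)=\ell_j(sf_1)$ and $A=B+\lambda_j(v)$ satisfy (6) for some $\kappa$. The quadratic coefficient forces $\kappa=1$, so $\lambda_j(v)=0$. Hence $\lambda_j\in\Lambda_1$, and we finish as above with $H(s)=\sigma(s+h_j)$. This proves Proposition 4. ∎

## 4. Arithmetic in a single chain

**Proposition 5.** Given an existential sentence of ordered fields (for $k=1$) or an instance of SEP (for $k=2$), one can compute a chain system in polynomial time with the following properties. For a yes-instance it has a solution with $X$ tame. For a no-instance it has no solution.

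Put
$$\mu(E)=\frac{2+E}{1+2E}=\frac12+\frac32\,\sigma\big(-\ln(2E)\big).$$
The *standard chains* are $X(t)=\mu(E(t))$, where
$$E(t)=e^t\quad(k=1),\qquad\qquad E(t)=\beta^{\tanh t}\ \text{ with }\beta\ge9\quad(k=2).$$
They are $k$-chains because $\tanh t=2\sigma(2t)-1$. They are tame because $\mu(4)=2/3$ and $\mu(1/4)=3/2$. They satisfy $X(0)=1$ and $X(t)X(-t)=1$.

We add constraints in stages. Call a relation *expressible* if some fixed finite set of constraints, with new auxiliary variables, has two properties:

- together with the constraints already imposed, it implies the relation in every solution;
- in the solutions with a standard chain described below, the auxiliary variables can be chosen whenever the relation holds.

### Stage 1: polynomial equations in values of $X$

Apply Fact A to the sets $\{t:X(t)X(-t)=1\}$, parametrized by the weights and biases of $X$. Let $K$ be the resulting constant. Choose $K$ distinct rationals $r\in(1,3/2]$, including $3/2$. For each, introduce variables $t,t'$ with
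$$X(t)=r,\qquad X(t')=1/r,\qquad t+t'=0.$$
Take $t_1$ to be the variable $t$ belonging to $r=3/2$.

Every standard chain can satisfy these constraints. In any solution, $X(t)X(-t)=1$ holds on an interval, and hence everywhere by analyticity. So the relation $X(t)X(t')=1$ is expressed by $t+t'=0$.

We next obtain multiplication from inversion, as in [1].

**Lemma 6.** Let $Z:\mathbb R\to\mathbb R$ be a function determined by the solution, and tame when the chain is standard. Suppose that $Z(t)Z(t')=1$ and all rational affine equations in values of $Z$ are expressible. Then every rational polynomial equation in values of $Z$ is expressible.

*Proof.* Say that $t$ *stores* the number $Z(t)-1$. The equation
$$\frac1{1+x}+\frac1{1-x}=\frac2{1-y}$$
can be written using affine equations and inversions, and it always implies $y=x^2$. Conversely, if $|x|\le1/3$ and $y=x^2$, then $1\pm x$, $1-y$ and their reciprocals lie in $[2/3,3/2]$. So the auxiliary variables exist when $Z$ is tame.

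The identity $xy=(\frac{x+y}2)^2-(\frac{x-y}2)^2$ now gives products of stored numbers in $[-1/3,1/3]$. For a general polynomial equation, store the numbers $Z(t_i)/6$, which lie in that interval when $Z$ is tame. Compute the required monomials in them and impose one affine equation. ∎

The lemma applies to $Z=X$.

### Stage 2: a small parameter, and calibration

Introduce numbers $\eta,\zeta,\zeta'$, each of the form $X(t)-1$, with $\eta=\zeta^2$ and $\zeta^2+\zeta'^2=1/9$. This forces $0\le\eta\le1/9$, and for a standard chain it permits every such $\eta$.

For each positive integer $j$ used below, introduce a variable $t^{(j)}$ with
$$(\eta^j+2)\,X(t^{(j)})=2\eta^j+1.$$
For $\eta>0$ this says $X(t^{(j)})=\mu(\eta^{-j})$.

**For $k=1$**, impose $t^{(2)}=2t^{(1)}$. The standard chain satisfies this for every $\eta\in(0,1/9]$, with $t^{(j)}=-j\ln\eta$.

**For $k=2$**, let $D(\theta)=2\theta/(1+\theta^2)$, so that $D(\tanh t)=\tanh2t$. For a 2-chain $X$ with $X(0)=1$ and a real $\beta>1$, define
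$$G(\theta)=X^{-1}\big(\mu(\beta^\theta)\big).$$
Its domain is an open interval $I$ containing $0$. It is analytic and injective, and $G(0)=0$. Since $D$ increases on $(-1,1)$, the set
$$I'=\{\theta\in(-1,1):\theta\in I,\ D(\theta)\in I\}$$
is also an open interval containing $0$.

Apply Fact A to the sets $\{\theta\in I':G(D(\theta))=2G(\theta)\}$, parametrized by $X$ and $\beta$. Let $K'$ be the resulting constant. Choose $K'$ distinct rationals $\theta_i\in(0,1)$ and a common denominator $Q$ of all $\theta_i$ and $D(\theta_i)$. Impose
$$t^{(Q\,D(\theta_i))}=2\,t^{(Q\theta_i)}\qquad(i\le K').\tag{7}$$
For every $\eta\in(0,1/9]$, the standard chain with $\beta=\eta^{-Q}$ satisfies these constraints, with $t^{(j)}=\operatorname{artanh}(j/Q)$.

**For either $k$, every solution has $\eta>0$.** Otherwise all $X(t^{(j)})$ equal $1/2$, so all $t^{(j)}$ coincide. A doubling constraint then makes them $0$, contradicting $X(0)=1$.

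**For $k=2$, every solution is standard up to scaling.** Put $\beta=\eta^{-Q}$. By (7), $G\circ D=2G$ holds at $K'$ points. It therefore holds on an interval, and by analyticity on all of $I'$.

Thus $\widetilde G(t)=G(\tanh t)$ satisfies $\widetilde G(2t)=2\widetilde G(t)$ near $0$. Comparing Taylor coefficients gives $\widetilde G(t)=ct$, and $c\ne0$ by injectivity. So
$$X(ct)=\mu(\beta^{\tanh t})$$
near $0$, and hence on $\mathbb R$.

Input constraints are homogeneous. Replacing $X$ by $t\mapsto X(ct)$ and dividing every variable by $c$ therefore preserves all constraints. From now on we consider only solutions normalized in this way.

### Stage 3 ($k=2$): polynomial equations in the middle layer

Put $u(t)=\tanh t$. Then
$$\beta^{u(t)}=E(t)=\frac{2-X(t)}{2X(t)-1},$$
with positive numerator and denominator. An integer equation $\sum a_iu(t_i)=a_0$ is equivalent to $\prod E(t_i)^{a_i}=\eta^{-Qa_0}$. After clearing denominators, this is a polynomial equation in values of $X$. So all rational affine equations in values of $u$ are expressible.

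Introduce $t_*$ with $u(t_*)=3/5$, and put $Y=(5-3u)/4$. The range of $Y$ is $(1/2,2)$, so $Y$ is tame. The addition formula for $\tanh$ gives
$$u(t_*-t)=\frac{3-5u(t)}{5-3u(t)},\qquad\text{hence}\qquad Y(t_*-t)=\frac1{Y(t)}.$$
So $Y(t)Y(t')=1$ is expressed by $t+t'=t_*$. By Lemma 6, every rational polynomial equation in values of $u$ is expressible.

### Stage 4: encoding the instance

Let $k=2$. Put $\varphi$ and $\psi$ in normal form, on disjoint sets of variables joined by links $y=2^x$.

Introduce $t_\delta$ with $E(t_\delta)=2$, and put $\delta=u(t_\delta)=1/\log_2\beta>0$. Represent each variable $x$ of $\varphi$ and each variable $y$ of $\psi$ by new chain variables $t_x,t_y$, through
$$x=\frac{u(t_x)}\delta,\qquad y=\frac{X(t_y)-1}\eta .$$
After clearing denominators, the equations of $\varphi$ become polynomial equations in values of $u$. Those of $\psi$ become polynomial equations in values of $X$. Since $E(t_x)=\beta^{\delta x}=2^x$, a link becomes
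$$\eta\,E(t_x)=X(t_y)-1.$$
All these relations are expressible. Only finitely many types occur, so the resulting system has linearly many constraints and bounded coefficients.

Any solution of the chain system solves the SEP instance, because $\eta$ and $\delta$ are nonzero. Conversely, take a solution of the SEP instance. As $\eta\to0$ we have $\delta\to0$. Choose $\eta$ so small that $|\delta x|<1$ and $|\eta y|\le1/3$ for all variables. Then all $t_x$ and $t_y$ exist for the standard chain with $\beta=\eta^{-Q}$, which is tame.

For $k=1$, encode the given sentence exactly as $\psi$ was encoded. This proves Proposition 5. ∎

## 5. SEP and Tarski's problem

**Lemma 7.** $\mathrm{ETR}^<_{\exp}\le_p\mathrm{SEP}$.

*Proof.* Call the variables of $\varphi$ *left* and those of $\psi$ *right*. We may introduce variables, impose semialgebraic conditions within either side, and impose links $y=2^x$ with $x$ left and $y$ right.

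*Comparing the two sides.* For left variables $a$ and $\varepsilon>0$, the numbers
$$q_\pm=\frac{2^{\pm a\varepsilon}-1}{2^{\pm\varepsilon}-1}$$
are available on the right. By the mean value theorem, $q_\pm=a\theta_\pm^{a-1}$ for some $0<\theta_-<1<\theta_+$. So $a$ lies weakly between $q_-$ and $q_+$, and both tend to $a$ as $\varepsilon\to0$.

For a right variable $b$, it follows that $a<b$ if and only if some $\varepsilon>0$ gives both $q_-<b$ and $q_+<b$. The relation $a>b$ is analogous. In particular, we can impose $2^x<z$ or $2^x>z$ with $x$ and $z$ both on the left.

*Changing the base.* Let $L=1/\ln2$ and $c>0$. The inequality $2^\varepsilon<1+\varepsilon/c$ has a solution $\varepsilon>0$ exactly when $c<L$. It has a solution $\varepsilon<0$ exactly when $c>L$.

Moreover, $e^x<z$ holds exactly when there are $0<c_1<L<c_2$ with $2^{c_1x}<z$ and $2^{c_2x}<z$. The same holds for $>$. So we can impose $e^x<z$ and $e^x>z$ on the left.

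*Translating the sentence.* Give each subterm $s$ two left variables $s^-\le s^+$, constrained as follows:

- for a variable or constant, $s^-=s^+=s$;
- for a sum or product, $[s^-,s^+]$ contains the four sums or products of the endpoints of its arguments;
- for $s=e^r$, require $s^-<e^{r^-}$ and $e^{r^+}<s^+$.

Replace each atom $r<s$ by $r^+<s^-$.

Each interval contains the true value of its term, so the new instance implies the original sentence. Conversely, at any assignment the intervals can be made arbitrarily short, by continuity. All true strict atoms then remain true. ∎

The next lemma is in the spirit of [9], and I do not claim it as new.

**Lemma 8.** $\mathrm{Th}(\mathbb R_{\exp})$ is decidable with an oracle for $\mathrm{ETR}^<_{\exp}$.

*Proof.* By Fact C, it suffices to enumerate the true existential sentences using the oracle. One can then search for a proof of a given sentence or of its negation. Each existential sentence can be effectively rewritten as $\exists x\,p(x)=0$ with $p\in\mathbb Z[x,e^x]$.

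A *certificate* consists of $F\in\mathbb Q[x,e^x]^n$, a closed ball $B$ with rational centre and positive rational radius, and an integer $C$, such that every $x$ in the interior of $B$ satisfies
$$x-F(x)\in B\qquad\text{and}\qquad p(x)^2\le C\|F(x)\|^2.$$
The negation of this condition is a strict existential sentence, so the oracle can check certificates.

Given a certificate, both conditions extend to $B$ by continuity. Brouwer's fixed point theorem gives a zero of $F$ in $B$, and it is a zero of $p$.

Conversely, suppose $p$ has a zero, and take $F$ and $\alpha$ from Fact B. Multiply $F$ by a rational matrix so that $\|\mathrm{Id}-DF(\alpha)\|<1/4$. Near $\alpha$ we then have
$$\|x-F(x)-\alpha\|\le\tfrac14\|x-\alpha\|,\qquad\|F(x)\|\ge\tfrac34\|x-\alpha\|,\qquad|p(x)|=O(\|x-\alpha\|).$$
A rational ball of small radius $\rho$, centred within $\rho/2$ of $\alpha$, gives a certificate for large $C$. ∎

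## 6. Proof of Theorem 1

*Lower bounds.* Propositions 4 and 5 show that $\mathrm{FIT}_1$ is $\exists\mathbb R$-hard and that $\mathrm{SEP}\le_p\mathrm{FIT}_2$.

The label entries $j$ produced by this reduction are polynomially bounded integers. So in polynomial time we can replace each by the rational number $2^j/(1+2^j)=\sigma(j\ln2)$. The factor $\ln2$ is absorbed by the last affine map. Hence $\mathrm{SEP}\le_p\mathrm{FIT}^\sigma_2$.

*Upper bounds.* Multiply the inputs by a common denominator, which the first weights absorb. The inputs are now integer vectors. As in [3], replace the parameters of each first-layer neuron by positive unknowns $W_i=e^{w_i}$ and $W_0=e^b$. Then
$$\sigma(w\cdot x+b)=\frac P{1+P},\qquad P=W_0\prod_iW_i^{x_i}.$$
By repeated squaring, this has an existential semialgebraic description of polynomial size. Hence $\mathrm{FIT}_1\in\exists\mathbb R$.

For $\mathrm{FIT}_2$, rescale $T_2$ so that the second activation becomes $z\mapsto2^z/(1+2^z)$. Let $\varphi$ describe the possible second-layer preactivations $z$ on all data points. Let $\psi$ say that some affine output layer fits the labels, given the numbers $2^z$. This shows $\mathrm{FIT}_2\le_p\mathrm{SEP}$.

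Using one variable for each parameter and for each neuron at each data point gives $\mathrm{FIT}^\sigma_2\le_p\mathrm{ETR}_{\exp}$. In all three upper bounds, exact fitting can be replaced by a bound on the squared error.

Together with Lemma 7, this proves (a) and (b). Part (c) follows from (b) and Lemma 8. ∎

## 7. Proof of Theorem 2

In the model of [6], the network is any directed acyclic graph. Each weight is trainable or frozen at $1$, and each bias is trainable or frozen at $0$. Membership in $\exists\mathbb R_f$ is proved there. It also follows from [6] that solving systems of equations $x=1$, $x=y+z$, $xy=z$ and $x=f(y)$ is $\exists\mathbb R_f$-hard.

Fix a nonzero rational $r$ in the open interval $f(\mathbb R)$.

**Eliminating products.** We replace products by *paired constraints*
$$\exists w:\quad x=wf(y)\ \wedge\ x'=wf(y').$$
Adding $f(y')=r$ and $x'=rv$ forces $w=v$, so $x=vf(y)$ can be expressed. We can therefore multiply by any element of $\Delta=f(\mathbb R)-f(\mathbb R)$, which is a neighbourhood of $0$. Finally,
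$$xy=z\iff\exists\varepsilon,\varepsilon'\in\Delta\ \exists v:\quad\varepsilon v=1,\quad\varepsilon'=\varepsilon x,\quad\varepsilon'y=\varepsilon z .$$

**Gadgets.** Build one gadget for each variable and each constraint, with private inputs $i,i'$. Biases are frozen unless stated otherwise.

- A variable $x$ gets the neuron $f(x\cdot i)$, with trainable weight $x$.
- A constraint $x=1$ gets the neuron $f(i)$.
- Every other constraint gets a neuron $h=f(ai+a'i')$, with $a,a'$ trainable. A constraint $x=f(y)$ also gets the neuron $f(h)$. A paired constraint also gets $f(wh)$, with $w$ trainable.

Each of the quantities $x$, $1$, $a$, $a'$, $a+a'$, $f(a)$, $wf(a)$ and $wf(a')$ is the preactivation of a neuron under a $0/1$ setting of its gadget's inputs. Each constraint amounts to equalities between such quantities and the weights of variable gadgets. Since $f$ is injective, it remains to enforce equalities $h(\iota)=h'(\iota')$, where $h,h'$ are neurons of different gadgets and $\iota,\iota'$ are input settings.

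**Enforcing equalities.** All output neurons use $f$, and all labels are $r$. Put $\theta=f^{-1}(r)$ and fix a rational $q$ with $\theta-q\in f(\mathbb R)$.

Give each hidden neuron $h$ one more private input, with a trainable weight. This input is $0$ except in the *rest setting* of $h$, where it is $1$ and the other inputs of the gadget are $0$.

Add an output neuron with frozen edges from $h$ and from a new input. Add a data point at which $h$ is at rest and the new input equals $q$. This forces $h(\mathrm{rest})=\theta-q$. The new weight can always achieve that value, whatever the other weights are.

For an equality $h(\iota)=h'(\iota')$, add an output neuron with frozen edges from $h$ and $h'$ and a trainable bias. Add the two data points with settings $(\iota,\mathrm{rest})$ and $(\mathrm{rest},\iota')$. The rest values agree, so this neuron can fit both points exactly when the equality holds.

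Finally, consider each output neuron and each data point not introduced for it. Add an input that is $1$ at that point and $0$ elsewhere, with a trainable edge to that output neuron. This removes all unintended conditions.

The resulting instance has polynomial size, and it can be fitted exactly if and only if the system is solvable. ∎

## 8. Scope

Theorem 1 gives Turing equivalence with $\mathrm{ETR}_{\exp}$, but does not assert $\exists\mathbb R_{\exp}$-completeness under $\le_p$. By part (b), $\mathrm{FIT}_2$ is complete in that sense exactly when $\mathrm{ETR}_{\exp}\le_p\mathrm{SEP}$, which I leave open.

The statement of [6] cannot carry over unchanged to fully trainable networks for all activations. If $f(t)=\lambda t$ with $\lambda$ noncomputable, the weights absorb $\lambda$ and training is decidable, whereas $\mathrm{ETR}_f$ is undecidable.

The reductions for Theorem 1 use a growing number of inputs and outputs. They do not settle the case of a single output, or of a fixed depth of three or more hidden layers.

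## References

1. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is ∃ℝ-complete. *J. ACM* 69, 2022.
2. M. Abrahamsen, L. Kleist, T. Miltzow. Training neural networks is ∃ℝ-complete. *NeurIPS* 2021.
3. P. Bartlett, R. Williamson. The VC dimension and pseudodimension of two-layer neural networks with discrete inputs. *Neural Computation* 8, 1996.
4. A. Berarducci, F. Gallinaro. On the elementary theory of the real exponential field. arXiv:2603.08365, 2026.
5. D. Bertschinger, C. Hertrich, P. Jungeblut, T. Miltzow, S. Weber. Training fully connected neural networks is ∃ℝ-complete. *NeurIPS* 2023; arXiv:2204.01368.
6. T. Hankala, M. Hannula, J. Kontinen, J. Virtema. Complexity of neural network training and ETR: extensions with effectively continuous functions. *AAAI* 2024; arXiv:2305.11833.
7. O. Isac, Y. Zohar, C. Barrett, G. Katz. DNN verification, reachability, and the exponential function problem. arXiv:2305.06064, 2023.
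8. A. Macintyre, E. Sontag. Finiteness results for sigmoidal "neural" networks. *STOC* 1993.
9. A. Macintyre, A. Wilkie. On the decidability of the real exponential field. In *Kreiseliana*, A K Peters, 1996.
10. J. Šíma. Training a single sigmoidal neuron is hard. *Neural Computation* 14, 2002.
11. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
12. A. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. *J. Amer. Math. Soc.* 9, 1996, 1051–1094.
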